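# A Meyniel-type theorem for bipartite digraphs with degree sum $2a+O(1)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a strong bipartite digraph with $a$ vertices in each class. We prove that there is an absolute constant $C$ with the following property: if $d(x)+d(y)\ge 2a+C$ for all non-adjacent $x,y$, then $D$ is hamiltonian if and only if it has a cycle factor. The best previous bound was $3a-1$, and the statement is false with the bound $2a$. This answers a question of Wang, Wu and Meng in a strong form.

## 1. Introduction

Digraphs have no loops or parallel arcs, but may have 2-cycles. Paths and cycles are directed, and $d(x)=d^+(x)+d^-(x)$. A *cycle factor* is a spanning collection of vertex-disjoint cycles. Throughout, $D$ is a bipartite digraph with classes $X,Y$, where $|X|=|Y|=a\ge2$. Put
$$\sigma(D)=\min\{d(x)+d(y): x\ne y \text{ are non-adjacent}\}.$$

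### Previous results

J. Adamus and L. Adamus [1] proved that $D$ is hamiltonian if $\sigma(D)\ge 3a+1$. Adamus, Adamus and Yeo [2] showed that $\sigma(D)\ge3a$ suffices when $D$ is strong. Later work [3, 4, 7] imposed this bound on fewer pairs of vertices, ultimately only on pairs with a common out-neighbour.

The bound $3a$ cannot simply be lowered, because $D$ may then have no cycle factor. Wang, Wu and Meng [8] determined the strong non-hamiltonian digraphs with $a\ge3$ and $\sigma(D)\ge 3a-1$. Apart from one digraph on six vertices, none has a cycle factor. They asked [8, Section 4] whether, for each fixed $t$, only finitely many strong non-hamiltonian $D$ with $\sigma(D)\ge 3a-t$ have a cycle factor.

### New results

We show that the absence of a cycle factor remains the only obstruction all the way down to $2a+O(1)$.

**Theorem 1.** *There is an absolute constant $C$ such that a strong balanced bipartite digraph $D$ of order $2a$ with $\sigma(D)\ge 2a+C$ is hamiltonian if and only if it has a cycle factor.*

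We do not compute $C$. A shorter argument gives the following explicit bound, which is below $3a-2$ for every $a\ge24$.

**Theorem 2.** *The same conclusion holds if $D$ is strong and $\sigma(D)\ge 2a+2\sqrt{2a}+8$.*

Theorem 1 is best possible up to the value of $C$, even as a statement about minimum degree.

**Proposition 3.** *For every $a\ge3$ there is a strong non-hamiltonian $D$ that has a cycle factor and minimum degree at least $a$. In particular, $\sigma(D)\ge2a$.*

Thus the question of Wang, Wu and Meng has a positive answer. Every exception has $a<t+C$, and for $t\geq 3$ there is one with $a=t$. We also obtain a description of all non-hamiltonian digraphs in the new range.

**Corollary 4.** *Let $D$ be strong, with $\sigma(D)\ge 2a+\min\{C,\,2\sqrt{2a}+8\}$. Then $D$ is non-hamiltonian if and only if there are sets $S,T$ in opposite classes with $|S|+|T|=a+1$ and no arc from $S$ to $T$. In particular, hamiltonicity of such digraphs can be decided in polynomial time.*

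*Proof.* A cycle factor is the union of a perfect matching from $X$ to $Y$ and one from $Y$ to $X$. Apply Hall's theorem and Theorems 1 and 2. ∎

In a strong digraph, such sets satisfy $|S|,|T|\ge2$, and hence $\sigma(D)\le 2a-2+2\min\{|S|,|T|\}\le3a-1$. This explains the earlier threshold $3a$.

The proofs of Theorems 1 and 2 use one external result, due to Gutin [5] and to Häggkvist and Manoussakis [6]; see also [8, Theorem 2.4].

**Theorem GHM.** *If a strong bipartite digraph has a cycle factor, and any two vertices in opposite classes are adjacent, then it is hamiltonian.*

We start from an arc-maximal counterexample, as in the usual proof of Ore's theorem. We also use the standard operation of merging two cycles by exchanging two arcs, as in [2, 8].

## 2. An extremal Hamilton path

Let $c\ge3$ be real. In Sections 2–4, suppose that $D$ is strong, has a cycle factor, satisfies $\sigma(D)\ge 2a+2c$, and is not hamiltonian. Adding arcs between the classes preserves the first three properties. We may therefore assume that adding any missing arc $pq$ between the classes makes $D$ hamiltonian. For every such missing arc, $D$ then has a Hamilton path from $q$ to $p$.

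Put
$$s(x)=d(x)-a,\qquad \operatorname{ex}(p,q)=d^+(p)+d^-(q)-a .$$
Call $x$ *low* if $s(x)<c$. Each class contains at most one low vertex. By Theorem GHM there are non-adjacent vertices $x,y$ in opposite classes. Since $\operatorname{ex}(x,y)+\operatorname{ex}(y,x)\ge2c$, some missing arc $pq$ between the classes has $\operatorname{ex}(p,q)\ge c$.

### Links and cuts

Let $P$ be a Hamilton path from $v$ to $u$. Its *links* are the arcs of $P$ together with the missing arc $e_0=uv$. They are cyclically ordered. The words "before" and "after" refer to the linear order on $P$. Write $e^-$ and $e^+$ for the tail and head of a link $e$. Colour $e$ *blue* if $e^-$ is in the class of $u$, and *red* otherwise. The colours alternate.

Define
$$\lambda(e)=a-d^+(e^-),\qquad \rho(e)=d^-(e^+).$$
If $e'$ immediately follows $e$, then
$$\lambda(e')=\rho(e)-s(e^+). \tag{1}$$
One can picture $P$ as a walk on the real line: a link $e$ moves from $\lambda(e)$ to $\rho(e)$, and a vertex $x$ moves left by $s(x)$.

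For links $e,f$ of the same colour, write $e\Rightarrow f$ if $e^-f^+$ is an arc of $D$. Distinct links $e,f$ are *mates* if $e\Rightarrow f\Rightarrow e$. With $m$ ranging over the $a$ links of the colour of $e$ and $f$, put
$$B(e,f)=\{m: e\Rightarrow m\text{ and } m\Rightarrow f\},\qquad N(e,f)=\{m:e\not\Rightarrow m\text{ and } m\not\Rightarrow f\}.$$
Exactly $a-\lambda(e)$ links $m$ satisfy $e\Rightarrow m$, and exactly $\rho(f)$ satisfy $m\Rightarrow f$. Hence
$$|B(e,f)|-|N(e,f)|=\rho(f)-\lambda(e)=\operatorname{ex}(e^-,f^+). \tag{2}$$
For $e\ne e_0$, the set $B(e,e)$ consists of $e$ and its mates.

A *cut* is a mate of $e_0$, that is, an arc $pq$ of $P$ such that $pv$ and $uq$ are arcs of $D$. Let $k(P)$ be the number of cuts. Since $e_0\in N(e_0,e_0)$, equation (2) gives $k(P)\ge\operatorname{ex}(u,v)+1$. The *score* of $P$ is $k(P)+\operatorname{ex}(u,v)$. Thus
$$2\operatorname{ex}(u,v)+1\le \operatorname{score}(P)\le 2k(P)-1. \tag{3}$$

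**Fix a Hamilton path $P$ of maximum score**, over all choices of endpoints. Let $e_1,\dots,e_k$ be its cuts, in order, and write $\lambda_i=\lambda(e_i)$ and $\rho_i=\rho(e_i)$ for $0\le i\le k$.

**Lemma 5.** *We have $k\ge c+1$ and $|\rho_0-\lambda_0|<k$. If $e,f$ have the same colour and $\rho(f)-\lambda(e)\ge k$, then $e\Rightarrow f$.*

*Proof.* Every missing arc $pq$ between the classes gives a Hamilton path of score at least $2\operatorname{ex}(p,q)+1$. By (3) and the choice of $P$, it follows that $\operatorname{ex}(p,q)\le k-1$. This proves the first and last assertions. The score $k+\rho_0-\lambda_0$ lies between $2c+1$ and $2k-1$, which proves the second. ∎

For $1\le i<k$, the *segment* $S_i$ consists of the links from $e_i$ to $e_{i+1}$, both included. Two arcs of $P$ are *separated* if a cut lies strictly between them.

**Symmetry.** Reversing all arcs of $D$ and $P$ preserves all our assumptions. It reverses the order of the links and the relation $\Rightarrow$, and replaces $(\lambda,\rho)$ by $(a-\rho,a-\lambda)$. "By symmetry" always refers to this operation.

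**Lemma 6.**

(a) *Separated links are not mates.*

(b) *No arc $f$ of $P$ after a cut $e_i$ satisfies $e_i\Rightarrow f\Rightarrow e_0$. In particular, for $1\le i<j\le k$ we have $e_i\not\Rightarrow e_j$ and $\rho_j-\lambda_i\le k-1$.*

(c) *Let $f,g,m$ be distinct arcs of $P$ strictly on one side of a cut, and let $x$ be an arc of $P$ strictly on the other side. If $g$ is before $m$ and $f$ is not between them, then $f\Rightarrow x\Rightarrow g\Rightarrow m\Rightarrow f$ is impossible.*

(d) *If $1\le l<i<j$ and $m$ is an arc of $P$ before $e_l$, then $e_i\Rightarrow m\Rightarrow e_j\Rightarrow e_l$ is impossible.*

(e) *If $e,f$ are separated and $e\Rightarrow f$, then $|N(f,e)|\le 2k+3+2(\lambda(f)-\rho(e))$.*

*Proof.* Each cut $e_i$ gives a cycle factor consisting of two cycles,
$$L_i=v\cdots e_i^-\,v,\qquad R_i=e_i^+\cdots u\,e_i^+ .$$

(a) Mates $e,f$ on different cycles of this factor would merge them into a Hamilton cycle, using the arcs $e^-f^+$ and $f^-e^+$.

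(b) Otherwise $v\cdots e_i^-\,f^+\cdots u\,e_i^+\cdots f^-\,v$ is a Hamilton cycle. For the second statement, take $f=e_j$ and use Lemma 5.

(c) Otherwise, following the two cycles given by the cut, we get the Hamilton cycle
$$x^-\,g^+\cdots m^-\,f^+\cdots g^-\,m^+\cdots f^-\,x^+\cdots x^- .$$

(d) Otherwise, following $P$, we get the Hamilton cycle
$$v\cdots m^-\,e_j^+\cdots u\,e_i^+\cdots e_j^-\,e_l^+\cdots e_i^-\,m^+\cdots e_l^-\,v .$$

(e) Let $e_i$ separate $e$ and $f$. Delete $e,f$ from $L_i\cup R_i$ and add $e^-f^+$. This gives a Hamilton path from $e^+$ to $f^-$. Every member of $B(f,e)\setminus\{e_0,e_i,e,f\}$ is a cut of the new path. Its score is at most $2k-1$, so
$$|B(f,e)|-4+\rho(e)-\lambda(f)\le2k-1.$$
Now apply (2). ∎

## 3. Proof of Theorem 2

A Hamilton cycle is a cycle factor, so only sufficiency needs proof. Take $c=\sqrt{2a}+4$ in Section 2.

Let the subpath from $e_i^+$ to $e_{i+1}^-$ have $2m_i$ vertices. Call $S_i$ *light* if $m_i\le c-2$ and this subpath has no low vertex. Otherwise call it *heavy*. The number $q$ of heavy segments satisfies $q\le a/(c-2)+2$.

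By (2), every link $f$ satisfies $\rho(f)-\lambda(f)\le|B(f,f)|$. By Lemma 6(a,b), this is at most

- $m_i$ for each of the $m_i$ red links of $S_i$;
- $m_i+1$ for each of the $m_i-1$ blue links of $S_i$ that are not cuts;
- $m_{i-1}+m_i$ for the cut $e_i$, where $1<i<k$.

If $S_i,\dots,S_{j-1}$ are all light, summing these bounds and using (1) gives
$$\lambda_j-\rho_i\le\sum_{t=i}^{j-1}(2m_t^2+2m_t-2cm_t)\le-2(c-2)(j-i).$$
Add these inequalities over all maximal runs of light segments. For each gap between consecutive runs, say from $e_j$ to $e_{j'}$, also add $\rho_{j'}-\lambda_j\le k-1$. The left sides telescope, and all values of $\lambda$ and $\rho$ lie in $[0,a]$. Therefore
$$2(c-2)(k-1-q)\le a+q(k-1).$$
This also holds trivially if no segment is light. Dividing by $k-1\ge c$, we obtain
$$2(c-2)<\frac a{c-2}+3q\le\frac{4a}{c-2}+6 .$$
Thus $(c-2)(c-5)<2a$. But $(c-2)(c-5)=2a+\sqrt{2a}-2\ge2a$, a contradiction. ∎

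## 4. Proof of Theorem 1

We show that the situation of Section 2 is impossible once $c$ exceeds an absolute constant. All constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, and in particular **independent of $c$**. Since $k>c$, we may assume that $k$ is large.

A *block* is a sequence of consecutive segments. To *discard* some segments from a block means to pass to a longest sub-block containing none of them. Discarding $O(1)$ segments from a block of $\Omega(k)$ segments leaves $\Omega(k)$ segments.

Steps 1–4 find a block on which the walk keeps returning to an interval of length $O(k)$, while only $O(k)$ links meet that interval. Step 5 shows that these links cannot make up for the leftward movement of at least $c$ at each vertex.

### Step 1. Anchoring a block

Put $h=\max\{k,\,-\tfrac13\min_x s(x)\}$. By (1), consecutive links $e,e'$ satisfy $\lambda(e')\le\rho(e)+3h$.

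**Claim.** *There are a number $z$ and a block of $\Omega(k)$ segments, each of which contains links $f,f'$, with $f$ strictly before $f'$, such that*
$$\rho(f)\le z+10h,\qquad\lambda(f')\ge z-10h .$$

We call $f$ and $f'$ the *first* and *second anchors* of the segment.

*Proof.* Suppose first that $\lambda_j>\rho_0-9h$ and $\rho_j<\lambda_0+9h$ whenever $k/3\le j\le2k/3$. Since $|\rho_0-\lambda_0|<h$, we may take $z=\lambda_0$ and use these cuts as anchors.

Otherwise, by symmetry, we may assume that $\lambda_j\le\rho_0-9h$ for some $1\le j\le 2k/3+1$. Put $z=\min_{1\le i<k}\lambda_i$. Apply Lemma 6(b) to a cut attaining this minimum, and use Lemma 5. It follows that every blue arc $f$ of $P$ from $e_k$ onwards satisfies
$$\rho(f)<z+h\quad\text{or}\quad\lambda(f)>\rho_0-h .$$
The link $e_k$ satisfies the first inequality, and $e_0$ satisfies the second. So, going from $e_k$ to $e_0$, some blue link satisfies the first inequality and the next blue link satisfies the second. The red link $g$ between them lies after $e_k$ and has
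$$\lambda(g)<z+4h,\qquad\rho(g)>\rho_0-4h .$$

Let $j<i<k-1$, and let $f$ be the red link immediately after $e_i$. By Lemma 6(b),
$$\lambda(f)\le\rho_i+3h<\lambda_j+4h\le\rho_0-5h .$$
Hence $f\Rightarrow g$ by Lemma 5. The links $f,g$ are separated, so $g\not\Rightarrow f$. Therefore $\rho(f)<\lambda(g)+h<z+5h$. Since $\lambda_{i+1}\ge z$, the links $f$ and $e_{i+1}$ serve as anchors of $S_i$. ∎

### Step 2. Removing long jumps

Normalise by putting
$$\ell(e)=\frac{\lambda(e)-z}{h},\qquad r(e)=\frac{\rho(e)-z}{h}.$$
Under the symmetry we replace $z$ by $a-z$, so $(\ell,r)$ becomes $(-r,-\ell)$ and the two anchors exchange roles. For links of the same colour, Lemma 5 gives
$$e\Rightarrow f\quad\text{whenever}\quad r(f)\ge\ell(e)+1. \tag{4}$$

Fix a colour and an integer $n$ with $-50\le n<50$. The links of that colour in the block with $\ell\le n$ and $r\ge n+1$ are pairwise mates. By Lemma 6(a), they meet at most three segments. Discard these segments, for all such $n$ and both colours. Also discard the $O(1)$ segments incident with a low vertex. Every link $e$ of the remaining block satisfies
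$$r(e)<n+1\quad\text{whenever}\quad \ell(e)\le n,\ \ n\in\mathbb Z,\ \ -50\le n<50. \tag{5}$$
Consecutive links $e,e'$ of the block satisfy
$$\lambda(e')\le\rho(e)-c,\quad\text{and in particular}\quad \ell(e')\le r(e). \tag{6}$$
These properties are symmetric and pass to sub-blocks.

We now show that **$h=k$**. Otherwise some vertex has $s=-3h$, so all other vertices of its class have $s\ge3h$. In the block, every second step then satisfies $\ell(e')\le r(e)-3$. By (5) and (6), if $\ell(e)\le n$ for an integer $n$ with $|n|\le40$, then the next link has $\ell\le n+1$, and the one after it has $\ell\le n-1$.

Start at the link immediately after the first anchor of the first segment. It has $\ell\le10$. After 44 steps we have $\ell\le-12$, and all later links of the block have $\ell\le-11$. For large $k$, this contradicts the existence of the second anchor of the last segment. Thus $h=k$.

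Call a link *$t$-central* if $\ell\le t$ and $r\ge-t$.

**Lemma 7.**

(a) *Let $0\le n\le40$ be an integer. Suppose that $f$ is before $f'$ in the block, $\ell(f)\le n$, and $\ell(f')\ge n+2$. For either colour, there is a link $g$ of that colour strictly between them such that $\ell(g),r(g)\in(n,n+3)$ and every link from $g$ to $f'$ has $\ell>n$.*

(b) *The union of any three consecutive segments of the block contains an 11-central link of each colour that is neither its first nor its last link.*

*Proof.* (a) Take the last link before $f'$ with $\ell\le n$, and let $g_1,g_2$ be the next two links. By (5) and (6),
$$\ell(g_1)<n+1,\qquad \ell(g_2)\le r(g_1)<n+2,\qquad r(g_2)<n+3.$$
In particular, both links are strictly before $f'$. All links from $g_1$ to $f'$ have $\ell>n$, so (6) gives $r(g_1),r(g_2)>n$. One of $g_1,g_2$ has the required colour.

(b) Let $f_1,f_2,\dots$ be the links after the first anchor of the first segment, up to and including the second anchor of the third. There are at least three. We have $\ell(f_1)\le10$ and $\ell(f_2)<11$. Let $p\ge3$ be least with $\ell(f_p)\ge-10$. Then $f_{p-2}$ and $f_{p-1}$ both have $\ell\le11$. By (6), $r(f_{p-1})\ge-10$. By (5) and (6), $r(f_{p-2})\ge\ell(f_{p-1})>-11$. So both links are 11-central. ∎

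### Step 3. Central links have no distant mates

Call a link *far right* if $\ell>30$ and $r>30$. Call it *far left* if $\ell<-30$ and $r<-30$. Call it *near* otherwise. Every 20-central link is near.

**Claim.** *After discarding $O(1)$ segments, the following holds:*
$$\text{if two links of the block are mates and one is 20-central, the other is near.} \tag{7}$$

*Proof.* We exclude far right mates. Far left mates are then excluded by symmetry. If at most eight segments contain far right links, discard them.

Suppose instead that at least nine do. We show that no segment $S_i$ other than the first of the block contains a 20-central link $f$ together with a far right mate $m$. By Lemma 6(a), it then suffices to discard the first segment.

Given such $f,m$, choose a segment $S_j$ of the block, other than the first, that contains a far right link and has $|j-i|\ge4$. Each of $S_{i-1}$ and $S_{j-1}$ contains a link with $\ell\le10$, namely the link following its first anchor. Lemma 7(a) therefore gives two links of the colour of $f$:

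- a link $x\in S_{j-1}\cup S_j$ with $\ell(x),r(x)\in(21,24)$;
- a link $g\in S_{i-1}\cup S_i$ before $m$, with $\ell(g),r(g)\in(25,28)$, such that every link from $g$ to $m$ has $\ell>25$.

Since $\ell(f)\le20$, the link $f$ is not among the links from $g$ to $m$. A cut separates $x$ from $f,g,m$. By (4) we have $f\Rightarrow x\Rightarrow g\Rightarrow m$, and $m\Rightarrow f$ because they are mates. This contradicts Lemma 6(c). ∎

Define the *weight* $w_i$ of $S_i$ to be one plus the number of near links in $S_i$. Let $f$ be a 20-central link of the block, other than its first or last link. Lemma 6(a) and (7) give
$$\rho(f)-\lambda(f)\le|B(f,f)|\le\sum_{i:\,f\in S_i}w_i . \tag{8}$$
The added one in the weight accounts for the possible mate $e_0$.

### Step 4. Bounding the total weight

**Claim.** *After discarding $O(1)$ further segments, the block has total weight $O(k)$.*

*Proof.* Divide the block into disjoint triples of consecutive segments, with at most two segments left over. Choose a triple of least total weight $w^*$, and call its segments *exceptional*. Fix a colour, and choose an 11-central link $e$ of that colour inside this triple, as in Lemma 7(b). By (2) and (8),
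$$|N(e,e)|\le w^*+22k. \tag{9}$$

Let $U$ be the set of 40-central links $f$ of the block that are separated from $e$ and satisfy $e\Rightarrow f$. For $f\in U$ we have $\lambda(f)-\rho(e)\le51k$, so Lemma 6(e) gives $|N(f,e)|\le105k$. By Lemma 6(a), no $f'\in U$ satisfies $f'\Rightarrow e$. Consequently, each $f\in U$ satisfies $f\Rightarrow f'$ for all but at most $105k$ links $f'\in U$.

It follows that no cut has $211k$ members of $U$ strictly on each side. Indeed, take exactly $211k$ on each side. By Lemma 6(a), each of the $(211k)^2$ pairs across the cut lacks the relation $\Rightarrow$ in at least one direction. But at most $2\cdot211k\cdot105k<(211k)^2$ relations are missing among these links.

Take the last cut of the block with fewer than $211k$ members of $U$ before it. The next cut of the block, if there is one, has fewer than $211k$ members of $U$ after it. Hence all but $O(k)$ members of $U$ lie in one segment, which we also call exceptional. By symmetry, the same argument applies to the links with $f\Rightarrow e$.

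Do this for both colours. Every link outside the chosen triple is separated from $e$. Together with (9), this shows that there are $O(1)$ exceptional segments, and that the other segments contain $O(k+w^*)$ links that are 40-central.

Next we count the remaining near links. The non-exceptional segments form $O(1)$ sub-blocks. A near link that is not 40-central has either $\ell>40$ and $r\le30$, or $r<-40$ and $\ell\ge-30$. Between any two links of the first kind in a sub-block there is a 40-central link. This follows from (6) and Lemma 7(a) with $n=30$. By symmetry, the same holds for the second kind. Thus the non-exceptional segments have total weight $O(k+w^*)$.

These segments include $\Omega(k)$ of our triples, each of weight at least $w^*$. Hence $kw^*=O(k+w^*)$, so $w^*=O(1)$ for large $k$. Discarding the exceptional segments proves the claim. ∎

### Step 5. The final count

The block now has $b=\Omega(k)$ segments and total weight $W=O(k)$. Choose an absolute constant $K$ with $2W/K\le b/6$. Call a cut *good* if

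- it has at least $b/3$ segments of the block on each side, and
- for every $q$, each run of $q$ consecutive segments of the block that starts or ends at this cut has weight at most $Kq$.

**There are $\Omega(k)$ good cuts.** This is the usual covering proof of the Hardy–Littlewood maximal inequality. Take the first cut at which a run of average weight greater than $K$ starts, select that run, and continue from its last cut. The selected runs have no segment in common, so together they have at most $W/K$ segments. Every cut at which such a run starts is the first cut of one of these segments. The same bound holds for runs ending at a cut. Hence at least $b/6-O(1)$ cuts are good.

**A covering inequality.** Let $e_i,e_j$ be cuts of the block with $i<j$, and put $w(i,j)=w_i+\dots+w_{j-1}$. Let $f$ be before $f'$, both among the links from $e_i$ to $e_j$. Then
$$\text{the set }\{y:\ \rho(f)-c<y<\lambda(f'),\ |y-z|\le20k\}\text{ has length at most }w(i,j)^2. \tag{10}$$

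To see this, take $y$ in the set. By (6), the link immediately after $f$ has $\lambda<y$. Let $g$ be the last link before $f'$ with $\lambda(g)\le y$. Then $g$ is strictly between $f$ and $f'$, and (6) gives $\rho(g)>y$. So $g$ is 20-central and $y\in[\lambda(g),\rho(g)]$. There are at most $w(i,j)$ such links $g$. By (8), each of their intervals has length at most $w(i,j)$. This proves (10).

**Every good cut is 11-central.** Suppose that $e_i$ is good and $\ell(e_i)>11$. Apply (10) in $S_{i-1}$, with $f$ its first anchor and $f'=e_i$. This gives $k\le w_{i-1}^2\le K^2$, which is false for large $k$. By symmetry, $r(e_i)\ge-11$.

Now let $e_i,e_j$ be good, with $i<j$. Since $c<k$, every $y$ with $\rho_i-c<y<\lambda_j$ satisfies $|y-z|\le20k$. So (10) gives
$$\lambda_j-\rho_i+c\le w(i,j)^2. \tag{11}$$

Put $n_i=|N(e_i,e_i)|$. By (2) and (8), every good cut satisfies
$$-n_i\le\rho_i-\lambda_i\le2K-n_i. \tag{12}$$

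**A linear bound.** We claim that if $M\ge c$, and $e_i,e_j$ are good cuts with $i<j$ and $n_i,n_j\le M$, then
$$\rho_j-\lambda_i\le w(i,j)+O(M). \tag{13}$$
If $M>b/4$, this follows from $\rho_j-\lambda_i<k=O(M)$. So assume $M\le b/4$. By (2), it suffices to bound $|B(e_i,e_j)|$.

Let $m\in B(e_i,e_j)\setminus\{e_0\}$, and suppose that $m$ is before $e_i$. Every cut $e_l$ strictly between $m$ and $e_i$ satisfies $e_j\not\Rightarrow e_l$ by Lemma 6(d), and $e_l\not\Rightarrow e_j$ by Lemma 6(b). There are therefore at most $n_j$ such cuts. Thus $m$ lies in the $n_j+1$ segments immediately before $e_i$. By symmetry, if $m$ is after $e_j$, it lies in the $n_i+1$ segments immediately after $e_j$. All these segments belong to the block, because $M+1\le b/3$.

Moreover, $m$ is near. If it were far right, (4) would give $e_j\Rightarrow m$, making it a mate of $e_j$. If it were far left, (4) would give $m\Rightarrow e_i$, making it a mate of $e_i$. Both contradict (7).

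Since $e_i$ and $e_j$ are good, we conclude that
$$|B(e_i,e_j)|\le1+w(i,j)+2K(M+1).$$
This proves (13).

**Conclusion.** Under the hypotheses of (13), inequality (12) gives
$$\lambda_j-\rho_i+c\le(\rho_j-\lambda_i)+n_i+n_j+c\le w(i,j)+AM$$
for an absolute constant $A$. Since $\min\{w^2,\,w+AM\}\le w+w\sqrt{AM}$ for $w\ge0$, combining this with (11) yields
$$\lambda_j-\rho_i\le-c+O\big(w(i,j)\sqrt M\big). \tag{14}$$

Fix $M\ge c$. Let $i_1<\dots<i_q$ be the indices of all good cuts with $n_i\le M$, and suppose that $q\ge1$. These cuts are 11-central. By (12) and (14),
$$
\begin{aligned}
-22k\le\rho_{i_q}-\lambda_{i_1}
&=\sum_{t=1}^q(\rho_{i_t}-\lambda_{i_t})+\sum_{t=1}^{q-1}(\lambda_{i_{t+1}}-\rho_{i_t})\\
&\le\sum_{t=1}^q(2K-n_{i_t})-c(q-1)+O(W\sqrt M).
\end{aligned}
$$
As $q\le k$, $c<k$ and $W=O(k)$, we obtain
$$\sum_{e_i\text{ good},\ n_i\le M}(n_i+c)=O(k\sqrt M)\qquad\text{for every }M\ge c. \tag{15}$$

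Taking $M=c$ shows that $O(k/\sqrt c)$ good cuts have $n_i\le c$. For $t\ge1$, taking $M=2^tc$ shows that $O(k/\sqrt{2^tc})$ good cuts have $2^{t-1}c<n_i\le2^tc$. Summing over $t$, there are only $O(k/\sqrt c)$ good cuts.

But there are $\Omega(k)$ good cuts, and both implicit constants are independent of $c$. This is a contradiction when $c$ is a sufficiently large absolute constant. Theorem 1 follows with $C=2c$. ∎

## 5. Sharpness

*Proof of Proposition 3.* Put $b_1=\lfloor(a-1)/2\rfloor$ and $b_2=\lceil(a-1)/2\rceil$. Let
$$X=X_1\cup X_2\cup\{x\},\qquad Y=Y_1\cup Y_2\cup\{y\},\qquad |X_i|=|Y_i|=b_i.$$
Take all arcs in both directions between $X_1$ and $Y_1$, between $X_2$ and $Y_2$, and between $x$ and $Y$. Add all arcs from $X_1$ to $Y_2$, and all arcs from $y$ to $X$.

This digraph is strong and has a cycle factor consisting of 2-cycles. Its degrees are as follows, and all are at least $a$.

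| Vertex | $x$ | $y$ | in $X_1$ | in $X_2$ | in $Y_1$ | in $Y_2$ |
|---|---|---|---|---|---|---|
| Degree | $2a$ | $a+1$ | $a+b_1$ | $2b_2+1$ | $2b_1+2$ | $a+b_2+1$ |

Suppose that there is a Hamilton cycle. It uses $xy$, since $x$ is the only in-neighbour of $y$. The predecessors of the vertices of $Y_1$ are then exactly the vertices of $X_1$, so no arc from $X_1$ to $Y_2$ is used. Deleting $x,y$ from the cycle leaves a path through both $X_1\cup Y_1$ and $X_2\cup Y_2$. But no other arc joins these two sets, a contradiction. ∎

**The degree condition cannot be restricted to pairs with a common out-neighbour.** This contrasts with the situation at $3a$ in [7]. Let $a=5n$, $X=X_1\cup X_2$ and $Y=Y_1\cup Y_2$, with $|X_1|=|Y_1|=2n$ and $|X_2|=|Y_2|=3n$. Take all arcs in both directions between $X_2$ and $Y$, all arcs from $Y_1$ to $X_1$, and a perfect matching from $X_1$ to $Y_1$.

This digraph is strong and has a cycle factor. The degrees in $X_1,X_2,Y_1,Y_2$ are $2n+1$, $10n$, $8n+1$ and $6n$, respectively. No two vertices of $X_1$ have a common out-neighbour, so every pair that does has degree sum at least $12a/5$. However, all neighbours of $Y_2$ lie in $X_2$, and $|X_2|=|Y_2|<a$. Hence there is no Hamilton cycle.

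**The value of $C$.** The six-vertex exception in [8] has $\sigma=2a+2$, so an integer $C$ in Theorem 1 must be at least $3$. We do not know whether $C=3$ suffices.
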